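\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\SA}{\mathrm{S}^1\!\mathrm{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
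\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Approximate Indicators and Invariant Projections]
{Approximate Indicators and Invariant Projections for Closed Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group, $\A(G)$ its Fourier algebra and $H$ a
closed subgroup. We determine when $H$ has a bounded approximate indicator,
which answers a question of Aristov, Runde and Spronk. It has one exactly
when $G/H$ carries absolutely continuous probability measures which are
almost invariant under $H$ and live arbitrarily near the base point. We show
that this is also equivalent to the existence of a completely bounded
$\A(G)$-module projection, of any norm, from $\VN(G)$ onto $\VN_H(G)$. If $G$
is a Lie group, these conditions hold exactly when the image of $H$ in
$\GL(\fg/\fh)$ has amenable closure. One step resembles the method by
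which Forrest, Spronk and Wood studied the Segal algebra
$\A(G)\cap\Lp^1(G)$, with the trace class in place of $\Lp^1(G)$.
\end{abstract}

\maketitle

\section{Quasi-neutral Subgroups}

\subsection{Notation}
Throughout, $G$ is a locally compact group and $H$ is a closed subgroup. Both
carry left Haar measures, with modular functions $\Delta_G$ and $\Delta_H$.
No countability assumptions are made. We write $\lambda$ for the left regular
representation, $\A(G)$ and $\mathrm{B}(G)$ for the Fourier and
Fourier--Stieltjes algebras \cite{eymard}, and $\VN(G)=\A(G)^*$ for the group
von Neumann algebra. It is an $\A(G)$-module via
$\langle u\cdot T,v\rangle=\langle T,uv\rangle$. For operator spaces we refer
to \cite{er}.

Let $\I(H)=\{u\in\A(G):u|_H=0\}$. Its annihilator $\VN_H(G)$ is the weak*
closed span of $\lambda(H)$. By \cite{herz,tt}, restriction identifies
$\A(G)/\I(H)$ with $\A(H)$, completely isometrically, and $H$ is a set of
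synthesis: the functions whose support is compact and disjoint from $H$ are
dense in $\I(H)$.

Put $X=G/H$, with quotient map $q(x)=\dot x$ and base point $o=\dot e$. Fix a
rho-function, that is, a continuous $w>0$ on $G$ with
$w(xh)=w(x)\Delta_H(h)/\Delta_G(h)$. There is a quasi-invariant measure $\mu$
on $X$ such that
\begin{equation}\label{eq:weil}
\int_G f(x)w(x)\,dx=\int_X\tau f\,d\mu,\qquad\text{where }
\tau f(\dot x)=\int_Hf(xh)\,dh
\end{equation}
(see \cite[\S2.6]{folland}). We regard $\Lp^1(X)$ as the space of finite
measures which are absolutely continuous with respect to $\mu$. The group $G$
acts on it continuously by $p\mapsto g\cdot p$, and $q_*$ maps $\Lp^1(G)$ into
it. Measures always carry the total variation norm.

For operators on a Hilbert space, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the
trace and Hilbert--Schmidt norms. We shall use two standard facts. First, if
$\Xi,\Xi'$ are square integrable Hilbert space valued functions on a measure
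space, then the operator $\Phi$ with kernel $(\Xi(\omega)|\Xi'(\omega'))$
satisfies
\begin{equation}\label{eq:kernel}
\|\Phi\|_1\le\|\Xi\|_{\Lp^2}\|\Xi'\|_{\Lp^2}\quad\text{and}\quad
\tr\Phi=\int(\Xi|\Xi').
\end{equation}
Second, put $r(\Phi)=|\Phi|^{1/2}$, so that $\|r(\Phi)\|_2^2=\|\Phi\|_1$. The
inequalities of Powers and St{\o}rmer \cite{ps} and of Kosaki \cite{kosaki}
give
\begin{equation}\label{eq:root}
\|r(\Phi)-r(\Psi)\|_2^2\le\bigl\||\Phi|-|\Psi|\bigr\|_1
\le\bigl(2\|\Phi+\Psi\|_1\|\Phi-\Psi\|_1\bigr)^{1/2}.
\end{equation}
Note also that $r(U\Phi U^*)=Ur(\Phi)U^*$ for any isometry $U$.

\subsection{Indicators and projections}
A {\it bounded approximate indicator} for $H$, as defined by Aristov, Runde
and Spronk \cite{ars}, is a bounded net $(u_\alpha)$ in $\mathrm{B}(G)$ such
that $u_\alpha|_Hv\to v$ for $v\in\A(H)$ and $u_\alpha v\to0$ for
$v\in\I(H)$. An {\it invariant projection} is a bounded $\A(G)$-module
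projection of $\VN(G)$ onto $\VN_H(G)$.

The question of which subgroups have approximate indicators is raised in
\cite[\S4]{ars}. That paper shows that neutral subgroups have them, using
work of Kaniuth and Lau \cite{kl}, and that $\mathrm{SL}(2,\mathbb{C})$ has
none in $\mathrm{SL}(3,\mathbb{C})$. It also shows that an indicator may be
taken to be positive definite \cite[Theo.\ 3.7]{ars}. An approximate indicator
yields a completely bounded invariant projection \cite[Lem.\ 2.2]{ars}, and
Tanko \cite{tanko} studies the two as separate properties of $H$. The closest
earlier result in the reverse direction known to us is due to Crann and Tanko
\cite{ct}. For the diagonal subgroup of a product $G_0\times G_0$, they obtain
an indicator from a completely {\it contractive} invariant projection. Their
proof rests on Tomiyama's theorem, which needs norm one, and on the group
structure of the quotient $G_0$.

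We treat all subgroups and all norms. Let us say that $H$ is
{\it quasi-neutral} in $G$ if, for every compact $K\subseteq H$, every
neighbourhood $U$ of $o$ and every $\eps>0$, there is a probability measure
$p\in\Lp^1(X)$ with
\[
p(U)=1\quad\text{and}\quad\|h\cdot p-p\|<\eps\text{ for all }h\in K.
\]
This is the analogue, for homogeneous spaces, of the quasi-central approximate
identities of Losert and Rindler \cite{lr}. Amenable subgroups are
quasi-neutral: average a measure living very near $o$ against a Reiter
function on $H$.

\subsection{The main theorem}

\begin{theorem}\label{theo:main}
For a closed subgroup $H$ of a locally compact group $G$, the following are
equivalent:

{\bf (i)} $H$ is quasi-neutral in $G$;

{\bf (ii)} $H$ has an approximate indicator consisting of positive definite
functions of norm one;

{\bf (iii)} $H$ has a bounded approximate indicator;

{\bf (iv)} there is a completely bounded invariant projection of $\VN(G)$ onto
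$\VN_H(G)$.

\noindent In this case the projection may be chosen completely positive and
contractive.
\end{theorem}

For Lie groups, Theorem \ref{theo:lie} turns (i) into a condition on a finite
dimensional representation of $H$.

The substance of Theorem \ref{theo:main} is that (iv) implies (i). The other
implications follow \cite[Lem.\ 2.2 and Theo.\ 2.4]{ars}, and we record them
now. Suppose (i) holds. Given $p$ as in the definition, put
$\xi=(dp/d\mu)^{1/2}$ and $u(s)=(\pi(s)\xi|\xi)$, where $\pi$ is the
quasi-regular representation on $\Lp^2(X)$. Then
$|u(h)-1|\le\|h\cdot p-p\|^{1/2}$ for $h\in H$, and $u(s)=0$ if
$sU\cap U=\varnothing$. We thus obtain a net of positive definite functions
$u_\alpha$ of norm one such that
\begin{equation}\label{eq:indicating}
\begin{gathered}
u_\alpha\to1\text{ uniformly on compact subsets of }H,\\
u_\alpha|_Q=0\text{ eventually, for each compact }Q\subseteq G\setminus H.
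\end{gathered}
\end{equation}
On the unit sphere of $\mathrm{B}(H)$, uniform convergence on compact sets
implies strong convergence as multipliers of $\A(H)$
\cite[Theo.\ B$_2$]{gl}. This and synthesis give (ii), and (iii) follows
trivially. Given (iii), a point-weak* cluster point of the maps
$T\mapsto u_\alpha\cdot T$ is a completely bounded invariant projection. It is
completely positive and contractive if the net is as in (ii).

\section{Convolvers}

Forrest, Spronk and Wood \cite{fsw} study $\SA(G)=\A(G)\cap\Lp^1(G)$ by
placing it in the direct sum $\A(G)\oplus_1\Lp^1(G)$. Its annihilator consists
of pairs formed from a bounded function and the associated convolution
operator. They use an approximate indicator to compare these convolvers with
$\VN_H(G)$, and duality then produces functions with prescribed restriction
to $H$ and controlled norm.

In this section a similar scheme runs in the opposite direction. The second
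norm is now a trace norm, the comparison is made by the projection, and the
functions produced are a first substitute for an indicator. We let $P$ be a
completely bounded invariant projection and put $C=\|P\|_{cb}$.

\subsection{Trace class convolvers}
Let $\cB$ and $\cT$ denote the bounded and the trace class operators on
$\Lp^2(G)$. Let $\cP$ be the set of continuous compactly supported probability
densities on $G$. For $a\in\cP$ and $\vphi\in\A(G)$, let $\Phi_a(\vphi)$ be the
operator on $\Lp^2(G)$ with kernel
\[
a(x)^{1/2}\vphi(y^{-1}x)\,a(y)^{1/2}.
\]
If $\vphi=(\lambda(\cdot)\zeta|\zeta')$, then
$\vphi(y^{-1}x)=(\lambda(x)\zeta|\lambda(y)\zeta')$. So \eqref{eq:kernel} shows
that $\Phi_a:\A(G)\to\cT$ is a contraction, and that
$\tr\Phi_a(\vphi)=\vphi(e)$. Our convolvers are the elements $\Lambda_a(k)$ of
$\VN(G)$, for $k\in\cB$, given by
\[
\langle\Lambda_a(k),\vphi\rangle=\tr\bigl(k\,\Phi_a(\vphi)\bigr).
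\]

\begin{lemma}\label{lem:convolver}
Let $a\in\cP$ and $S=\supp a$, and let $v\in\A(G)$ be equal to $1$ on
$S^{-1}S$. Then $|\langle P\Lambda_a(k),v\rangle|\le C\|k\|$ for all
$k\in\cB$.
\end{lemma}

The point is that the norm of $v$ does not appear. The proof is a standard
type of computation with coactions.

\begin{proof}
Let $W\in\Lp^\infty(G)\bar\otimes\VN(G)$ be the unitary given by the function
$x\mapsto\lambda(x)$, and put $\delta(k)=W^*(k\otimes1)W$. For $\rho\in\cT$ and
$u\in\A(G)$, let $u\star\rho\in\cT$ be the operator with kernel
$u(y^{-1}x)\rho(x,y)$. Then
\[
\langle\delta(k),\rho\otimes u\rangle=\tr\bigl(k(u\star\rho)\bigr),
\]
as is checked on rank one operators. Hence the slices
$T_\rho=(\rho\otimes\id)\delta(k)$ satisfy $u\cdot T_\rho=T_{u\star\rho}$. If
$\rho_a$ is the projection onto $\mathbb{C}a^{1/2}$, then
$T_{\rho_a}=\Lambda_a(k)$ and $v\star\rho_a=\rho_a$.

Since $\cB\bar\otimes\VN(G)\cong\mathcal{CB}(\cT,\VN(G))$, there is $Z$ in this
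algebra with $\|Z\|\le C\|k\|$ and
$\langle Z,\rho\otimes u\rangle=\langle PT_\rho,u\rangle$. As $P$ is a module
map,
\[
\langle Z,\rho\otimes uu'\rangle=\langle Z,(u\star\rho)\otimes u'\rangle.
\]
In terms of the coproduct $\Gamma(\lambda(s))=\lambda(s)\otimes\lambda(s)$,
this says that $(\id\otimes\Gamma)Z=W_{12}^*Z_{13}W_{12}$. We also have
$(\id\otimes\Gamma)W=W_{13}W_{12}$. So $Y=WZW^*$ satisfies
$(\id\otimes\Gamma)Y=Y_{13}$.

Each slice $T=(\rho\otimes\id)Y$ therefore satisfies $\Gamma(T)=1\otimes T$.
Since $\Gamma$ is symmetric, $T$ is a scalar. Thus $Y=k'\otimes1$ and
$Z=\delta(k')$, where $\|k'\|\le C\|k\|$. We conclude that
\[
\langle P\Lambda_a(k),v\rangle=\langle\delta(k'),\rho_a\otimes v\rangle
=\tr(k'\rho_a),
\]
which has modulus at most $C\|k\|$.
\end{proof}

\subsection{Indicating nets}
We call $\vphi$ {\it hermitian} if $\vphi(s^{-1})=\overline{\vphi(s)}$. In this
case $\Phi_a(\vphi)$ is self-adjoint. A net of hermitian elements of $\A(G)$
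which satisfies \eqref{eq:indicating} will be called {\it indicating}. It need
not be bounded in $\A(G)$. For $a\in\cP$ put
\[
c(a)=\inf\Bigl\{\sup_\alpha\|\Phi_a(\vphi_\alpha)\|_1:
(\vphi_\alpha)\text{ is an indicating net}\Bigr\}.
\]
Subnets of indicating nets are indicating. Hence
\begin{equation}\label{eq:liminf}
\liminf_\alpha\|\Phi_a(\vphi_\alpha)\|_1\ge c(a)
\quad\text{for every indicating net }(\vphi_\alpha).
\end{equation}

\begin{proposition}\label{prop:bound}
We have $c(a)\le C$ for every $a\in\cP$.
\end{proposition}

\begin{proof}
Let $K\subseteq H$ and $Q\subseteq G\setminus H$ be compact and symmetric, and
let $\eps>0$. It suffices to find a hermitian $\vphi\in\A(G)$ with
\begin{equation}\label{eq:goal}
|\vphi-1|<\eps\text{ on }K,\qquad\vphi|_Q=0,\qquad
\|\Phi_a(\vphi)\|_1<C+\eps.
\end{equation}
These conditions pass from $\vphi$ to
$\frac12\bigl(\vphi+\overline{\vphi(\cdot^{-1})}\bigr)$, so we may ignore the
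word ``hermitian''.

Let $S=\supp a$. By regularity, choose a compactly supported $v\in\A(G)$ which
is $1$ on $K\cup S^{-1}S$. Choose $z\in\A(G)$ which is $1$ on $H\cap\supp v$
and $0$ on $Q$. Then $zv-v\in\I(H)$. In $\cT\oplus_1\A(H)$, consider the
subspace and the convex set
\[
\mathcal{E}=\{(\Phi_a(zu),(zu)|_H):u\in\A(G)\},\qquad
\mathcal{C}=\{(\rho,v|_H):\|\rho\|_1\le C\}.
\]
If they are at distance zero, then some $\vphi=zu$ satisfies \eqref{eq:goal}.

Suppose they are not. By the Hahn--Banach theorem there is
$(k,T)\in\cB\oplus_\infty\VN_H(G)$ which annihilates $\mathcal{E}$ and whose
real part is bounded below on $\mathcal{C}$ by a positive number. That is,
\[
z\cdot(\Lambda_a(k)+T)=0\quad\text{and}\quad
\operatorname{Re}\langle T,v\rangle>C\|k\|.
\]
Applying $P$ and pairing with $v$ gives
$\langle P\Lambda_a(k)+T,zv\rangle=0$. The operator here lies in $\VN_H(G)$,
so we may replace $zv$ by $v$. Lemma \ref{lem:convolver} now gives
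$|\langle T,v\rangle|\le C\|k\|$, a contradiction.
\end{proof}

\section{Averaging Operations}

In this section we complete the proof of Theorem \ref{theo:main}. By
Proposition \ref{prop:bound}, we may assume that
\[
\gamma=\sup_{a\in\cP}c(a)<\infty,
\]
and this is all we shall use. We write $\Lp^2(a)$ for $\Lp^2(G,a(x)dx)$. By
means of the isometry $\xi\mapsto a^{1/2}\xi$, we now regard $\Phi_a(\vphi)$
as the operator on $\Lp^2(a)$ with kernel $\vphi(y^{-1}x)$.

\subsection{Averaging over $H$}
Averaging an indicating net over $H$ cannot lower a constant which is already
optimal. So the vectors in a nearly optimal factorisation must be almost
invariant. This idea is taken from Ozawa's work on weak amenability
\cite{ozawa}, which builds on \cite{op}. The use of square roots of absolute
values in the next subsection also comes from there.

\begin{proposition}\label{prop:average}
Let $V$ be a compact neighbourhood of $e$, let $L\subseteq H$ be compact, and
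let $\eta>0$. There are $a\in\cP$ supported in $V$, an indicating net
$(\vphi_\alpha)$, Borel maps $\theta_\alpha:G\to\ell^2$ and contractions
$J_\alpha$ on $\ell^2$ with the following properties. Here $m$ is the measure
$a(y)\,dy\,dh$ on $G\times L$, and the index $\alpha$ is suppressed.

{\bf (a)} $\vphi(y'^{-1}y)=(J\theta(y)|\theta(y'))$ almost everywhere for
$a\otimes a$, and $\vphi((y'h')^{-1}yh)=(J\theta(yh)|\theta(y'h'))$ almost
everywhere for $m\otimes m$.

{\bf (b)} $\int\|\theta(y)\|^2a(y)\,dy\le C_1$, where $C_1=6(\gamma+1)$.

{\bf (c)} $\int\|\theta(yh)-\theta(y)\|^2dm(y,h)\le\eta$.
\end{proposition}

\begin{proof}
Fix a probability density $\beta\in\mathrm{C}_c(H)$ with $\beta\ge\beta_0>0$ on
$L$, and put $\nu=\frac12(\delta_e+\beta\,dh)$. Choose $0<t<1$ with
$24t\le\beta_0\eta$, and then $a_0\in\cP$ with $c(a_0)>\gamma-t$. The image of
$a_0\,dx\otimes\nu$ under $(x,h)\mapsto xh$ has a density $a'\in\cP$.

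Since $c(a')\le\gamma$, there is an indicating net with
$\|\Phi_{a'}(\vphi_\alpha)\|_1\le\gamma+t$. Let $t_n$ be the non-zero
eigenvalues of $\Phi_{a'}(\vphi)$ and $e_n$ the orthonormal eigenfunctions.
Put $\theta(x)=(|t_n|^{1/2}e_n(x))_n$ and
$J=\mathrm{diag}(\operatorname{sgn}t_n)$. Then
\begin{equation}\label{eq:factor}
\vphi(y^{-1}x)=(J\theta(x)|\theta(y))\ \text{ a.e.\ for }a'\otimes a',\qquad
\int\|\theta\|^2a'\le\gamma+t.
\end{equation}
Define
\[
\vphi'(s)=\iint\vphi(h'^{-1}sh)\,d\nu(h)d\nu(h'),\qquad
\theta'(x)=\int\theta(xh)\,d\nu(h).
\]
Since $\nu$ is a compactly supported probability measure on $H$, the net
$(\vphi'_\alpha)$ is again indicating. Moreover
$\vphi'(y^{-1}x)=(J\theta'(x)|\theta'(y))$ almost everywhere for
$a_0\otimes a_0$. By \eqref{eq:kernel} and \eqref{eq:liminf}, we have
$\int\|\theta'\|^2a_0\ge\gamma-t$ for large $\alpha$. For such $\alpha$,
\begin{multline*}
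\iiint\|\theta(xh)-\theta(xh')\|^2\,d\nu(h)d\nu(h')\,a_0(x)dx\\
=2\int\|\theta\|^2a'-2\int\|\theta'\|^2a_0\le4t.
\end{multline*}
Keep only the terms in which exactly one of $h,h'$ comes from $\delta_e$, and
note that $a_0\le2a'$. We get
\[
\iint\|\theta(xh)-\theta(x)\|^2\beta(h)a_0(x)\,dh\,dx\le8t,\qquad
\int\|\theta\|^2a_0\le2(\gamma+1).
\]

By a partition of unity, $a_0$ is a finite convex combination, with positive
weights, of densities $a_i\in\cP$ supported in translates $z_iV$. By Markov's
inequality, for each large $\alpha$ there is an $i$ for which both of the last
estimates hold with $a_i$ in place of $a_0$ and with the bounds tripled. We
pass to a subnet on which $i$ is constant. Now put $a=a_i(z_i\,\cdot)$ and
replace $\theta$ by $\theta(z_i\,\cdot)$. This gives (b) and (c). Since
$y^{-1}x$ is unchanged by left translation, (a) follows from
\eqref{eq:factor}.
\end{proof}

\subsection{Square roots}
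The kernels of an indicating net concentrate on pairs of points in the same
coset. We next see that their square roots do likewise. Functions on $X$ act
on $\Lp^2(a)$ by multiplication, after composition with $q$.

\begin{lemma}\label{lem:local}
Let $a\in\cP$, and let $(\vphi_\alpha)$ be an indicating net for which the
operators $\Phi_\alpha=\Phi_a(\vphi_\alpha)$ are bounded in trace norm. Put
$R_\alpha=r(\Phi_\alpha)$. Then

{\bf (i)} $\|fR_\alpha-R_\alpha f\|_2\to0$ for every $f\in\mathrm{C}_b(X)$;

{\bf (ii)} $\|r(f\Phi_\alpha f)-fR_\alpha\|_2\to0$, uniformly for $f$ in any
norm compact set of non-negative functions in $\mathrm{C}_b(X)$.
\end{lemma}

\begin{proof}
We suppress $\alpha$, and write $\approx_1$ or $\approx_2$ when a difference
tends to zero in $\|\cdot\|_1$ or $\|\cdot\|_2$. By \eqref{eq:root}, $r$
converts $\approx_1$ into $\approx_2$ on bounded sets.

Let $f$ be real and $\eps>0$. The set
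\[
\{y^{-1}x:x,y\in\supp a,\ |f(\dot x)-f(\dot y)|\ge\eps\}
\]
is compact and misses $H$, so eventually $\vphi$ vanishes on it. Let $E_j$ be
the indicator function of $\{j\eps\le f<(j+1)\eps\}$, and put
$N=\sum_jjE_j$. Eventually $E_i\Phi E_j=0$ for $|i-j|\ge2$, and then
\[
N\Phi-\Phi N=\sum_jE_{j+1}\Phi E_j-\sum_jE_j\Phi E_{j+1}.
\]
Each of these two sums is a Fourier coefficient of
$s\mapsto e^{isN}\Phi e^{-isN}$, so it has trace norm at most $\|\Phi\|_1$.
Since $\|f-\eps N\|\le\eps$, we obtain
$\|f\Phi-\Phi f\|_1\le4\eps\|\Phi\|_1$. Hence $f\Phi\approx_1\Phi f$ for all
$f\in\mathrm{C}_b(X)$.

If $f$ is unimodular, then $f\Phi f^*\approx_1\Phi$, so $fRf^*\approx_2R$.
Unimodular functions span $\mathrm{C}_b(X)$, and (i) follows.

Now let $f\ge0$ and put $D=f^{1/2}Rf^{1/2}\ge0$. By (i),
$D\approx_2fR\approx_2Rf$, and so $D^2\approx_1R^2f^2=|\Phi|f^2$. The operators
$\Phi f^2$ and $|\Phi|f^2$ have the same absolute value. Therefore
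\[
r(f\Phi f)\approx_2r(\Phi f^2)=r(|\Phi|f^2)\approx_2r(D^2)=D\approx_2fR.
\]
Both ends of this chain are equicontinuous functions of $f$, by
\eqref{eq:root}. So the convergence is uniform on compact sets.
\end{proof}

\subsection{Passing to $G/H$}
We now read off a probability measure on $X$ from the rows of $R_\alpha$.

\begin{proposition}\label{prop:descent}
Let $K\subseteq H$ be compact, let $U$ be an open neighbourhood of $o$, and let
$\eps>0$. There is a probability measure $p\in\Lp^1(X)$ with $p(U)=1$ and
$\int_K\|h\cdot p-p\|\,dh<\eps$.
\end{proposition}

\begin{proof}
Fix a compact symmetric neighbourhood $V$ of $e$. Put
\[
B=VKV,\qquad L=H\cap VBV,\qquad\kappa=1/(w\Delta_G),
\]
and choose $\kappa_0,\kappa_1>0$ with $\kappa_0\le\kappa\le\kappa_1$ on $V$.
Apply Proposition \ref{prop:average} to $V$, $L$ and a number $0<\eta<1$ to be
chosen at the end. Limits below are taken along the resulting net.

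Let $\Phi=\Phi_a(\vphi)$, so that $\|\Phi\|_1\le C_1$. Let $R(x,x')$ be the
kernel of $R=r(\Phi)$ on $\Lp^2(a)$. Define positive elements of $\Lp^1(X)$ by
\[
p_x=q_*\bigl(|R(x,x')|^2a(x')\,dx'\bigr),\qquad
p=\int_G(x^{-1}\cdot p_x)\,a(x)\,dx.
\]

\smallskip
{\bf Step 1: the mass of $p$.} We have
$\|p\|=\|\Phi\|_1\ge|\tr\Phi|=|\vphi(e)|\to1$. The set
\[
F=\{(x,x')\in(\supp a)^2:x^{-1}\dot x'\notin U\}
\]
is compact, and $\dot x\ne\dot x'$ on it. So there are
$f_1,\dots,f_n\in\mathrm{C}_b(X)$ with
$\sum_i|f_i(\dot x)-f_i(\dot x')|^2\ge1$ on $F$. By Lemma \ref{lem:local}(i),
\[
p(X\setminus U)\le\sum_i\|f_iR-Rf_i\|_2^2\longrightarrow0.
\]

\smallskip
{\bf Step 2: a family of couplings.} Put $b=a/w$. For $g\in B$, define a
measure $m_g$ on $G\times H$, and two maps $x,y:G\times H\to G$, by
\[
dm_g(y,h)=a(y)\,b(g^{-1}yh)\,dy\,dh,\qquad x(y,h)=g^{-1}yh,\qquad y(y,h)=y.
\]
Thus $\dot y=g\dot x$. On the support of $m_g$ we have $x,y\in V$ and $h\in L$.
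In particular $m_g$ is dominated by a multiple of the measure $m$ of
Proposition \ref{prop:average}.

The image of $m_g$ under $y$ is $\tau b(g^{-1}\dot y)\,a(y)\,dy$. To find its
image under $x$, put $j_g(\dot x)=w(gx)/w(x)$, which is well defined. Using
\eqref{eq:weil} twice, we get for $f\in\mathrm{C}_c(G)$
\begin{align*}
\int f(x)\,dm_g&=\int_Ga(gy)\,\tau(fb)(\dot y)\,dy
=\int_Xj_g(\dot y)\,\tau b(g\dot y)\,\tau(fb)(\dot y)\,d\mu(\dot y)\\
&=\int_Gf(x)\,j_g(\dot x)\,\tau b(g\dot x)\,a(x)\,dx.
\end{align*}
So each of the two images has the form $f^2a$, where $f\ge0$ is a function
{\it on $X$}. As $g$ runs through $B$, these $f$ stay in a norm compact subset
of $\mathrm{C}_b(X)$. Finally, substituting $x=g^{-1}yh$ for $g$ gives
\begin{equation}\label{eq:change}
dm_g(y,h)\,dg=\kappa(x)\,a(x)\,a(y)\,dx\,dy\,dh,\qquad g=yhx^{-1}.
\end{equation}

\smallskip
{\bf Step 3: rows are insensitive to the coupling.} Let $\Phi^x$ be the
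operator on $\Lp^2(m_g)$ with kernel $\vphi(x(\omega')^{-1}x(\omega))$. Let
$R^x$ be the kernel of $r(\Phi^x)$, and put
\[
p^x_\omega=(q\circ x)_*\bigl(|R^x(\omega,\omega')|^2\,dm_g(\omega')\bigr).
\]
Define $\Phi^y$, $R^y$ and $p^y_\omega$ in the same way. We claim that,
uniformly for $g\in B$,
\begin{equation}\label{eq:rows}
\int\|p^x_\omega-p_{x(\omega)}\|\,dm_g(\omega)\to0,\qquad
\int\|p^y_\omega-p_{y(\omega)}\|\,dm_g(\omega)\to0.
\end{equation}

The two proofs are the same, so we give the first. Let $f^2a$ be the image of
$m_g$ under $x$. Let $\Phi^f$ be the operator on $\Lp^2(f^2a)$ with kernel
$\vphi(x'^{-1}x)$, and let $R^f$ be the kernel of $r(\Phi^f)$. The isometry
$\xi\mapsto\xi\circ x$ into $\Lp^2(m_g)$ carries $\Phi^f$ to $\Phi^x$. Hence
\[
R^x(\omega,\omega')=R^f(x(\omega),x(\omega')).
\]
The isometry $\xi\mapsto f\xi$ into $\Lp^2(a)$ carries $\Phi^f$ to $f\Phi f$.
Hence $r(f\Phi f)$ has kernel
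$\tilde R(x,x')=f(\dot x)R^f(x,x')f(\dot x')$. It follows that the first
integral in \eqref{eq:rows} is at most
\begin{multline*}
\iint\Bigl||\tilde R(x,x')|^2-|f(\dot x)R(x,x')|^2\Bigr|\,a(x)a(x')\,dx\,dx'\\
\le\bigl(\|r(f\Phi f)\|_2+\|fR\|_2\bigr)\,\|r(f\Phi f)-fR\|_2.
\end{multline*}
The claim now follows from Lemma \ref{lem:local}(ii).

\smallskip
{\bf Step 4: comparing the two sides.} Put
\begin{align*}
s(g)&=\int\bigl(\|\theta(yh)\|^2+\|\theta(y)\|^2\bigr)\,dm_g,\\
d(g)&=\int\|\theta(yh)-\theta(y)\|^2\,dm_g.
\end{align*}
The kernel of $\Phi^x$ is $\vphi((y'h')^{-1}yh)$, since $g$ cancels. So
Proposition \ref{prop:average}(a) and \eqref{eq:kernel} give
\[
\|\Phi^x\|_1+\|\Phi^y\|_1\le s(g),\qquad
\|\Phi^x-\Phi^y\|_1\le(2s(g)d(g))^{1/2}.
\]
Since $q\circ y=g\,(q\circ x)$, we obtain from \eqref{eq:root} that
\begin{align*}
\int\|g\cdot p^x_\omega-p^y_\omega\|\,dm_g(\omega)
&\le\bigl(\|R^x\|_2+\|R^y\|_2\bigr)\|R^x-R^y\|_2\\
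&\le2s(g)^{7/8}d(g)^{1/8}.
\end{align*}
With \eqref{eq:rows}, this shows that uniformly for $g\in B$
\begin{equation}\label{eq:eachg}
\int\|g\cdot p_x-p_y\|\,dm_g\le2s(g)^{7/8}d(g)^{1/8}+o(1).
\end{equation}

\smallskip
{\bf Step 5: integrating over $g$.} By \eqref{eq:change} and Proposition
\ref{prop:average}(b),(c),
\[
\int_Bd(g)\,dg\le\kappa_1\eta,\qquad
\int_Bs(g)\,dg\le\kappa_1(3C_1|L|+2),
\]
where $|L|$ is the Haar measure of $L$ in $H$. If $x,y\in V$ and $h\in K$, then
$g=yhx^{-1}$ lies in $B$, and
\[
\|hx^{-1}\cdot p_x-y^{-1}\cdot p_y\|=\|g\cdot p_x-p_y\|.
\]
We integrate this against $a(x)a(y)\,dx\,dy\,dh$ and apply \eqref{eq:change},
\eqref{eq:eachg} and H\"older's inequality. The result is
\begin{align*}
\int_K\|h\cdot p-p\|\,dh
&\le\frac1{\kappa_0}\int_B\int\|g\cdot p_x-p_y\|\,dm_g\,dg\\
&\le\frac{2\kappa_1}{\kappa_0}(3C_1|L|+2)^{7/8}\,\eta^{1/8}+o(1).
\end{align*}
The coefficient of $\eta^{1/8}$ does not depend on $\eta$ or $a$. Choose $\eta$
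so that the first term is less than $\eps/2$. By Step 1, for large $\alpha$ the
normalised restriction of $p$ to $U$ is as required.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:main}.}
It remains to deduce (i) from Proposition \ref{prop:descent}. Let
$K_0\subseteq H$ be a compact set containing $e$, and let $U_0$ be a
neighbourhood of $o$. Fix a probability density $\beta\in\mathrm{C}_c(H)$.
Since $H$ fixes $o$, there is an open neighbourhood $U$ of $o$ with
$(\supp\beta)U\subseteq U_0$. Take $p$ from Proposition \ref{prop:descent} for
$K=K_0\supp\beta$, and put $p'=\int_H\beta(h)\,h\cdot p\,dh$. Then
$p'(U_0)=1$, and for $h_0\in K_0$
\[
\|h_0\cdot p'-p\|\le\int_H\beta(h_0^{-1}h)\,\|h\cdot p-p\|\,dh
\le\|\beta\|_\infty\eps.
\]
Hence $\|h_0\cdot p'-p'\|\le2\|\beta\|_\infty\eps$ on $K_0$, and $\eps$ was
arbitrary. \qed

\subsection{A splitting theorem}
Give $\SA(G)$ the operator space structure it inherits from
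$\A(G)\oplus_1\Lp^1(G)$. If $H$ is not open and has a bounded approximate
indicator, then by \cite[Theo.\ 3.2]{fsw} the restriction map
$\mathrm{res}:\SA(G)\to\A(H)$ is a complete quotient map. We can now say
exactly what that hypothesis means for the Segal algebra.

\begin{corollary}
Let $H$ be closed and not open. Then $H$ is quasi-neutral if and only if there
is a completely bounded $\A(G)$-module map $\iota:\A(H)\to\SA(G)^{**}$ such
that $\mathrm{res}^{**}\circ\iota$ is the canonical embedding.
\end{corollary}

\begin{proof}
Given $\iota$, let $j:\SA(G)\to\A(G)$ be the inclusion. The formula
$\langle PT,v\rangle=\langle j^{**}\iota(v|_H),T\rangle$ defines a completely
bounded invariant projection, so $H$ is quasi-neutral.

Conversely, take a positive definite indicator $(u_\alpha)$ satisfying
\eqref{eq:indicating}. Since $H$ is locally null,
$\|u_\alpha v\|_{\Lp^1}\to0$ for compactly supported $v\in\A(G)$. Hence, for
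matrices of such functions,
\[
\limsup_\alpha\|[u_\alpha v_{ij}]\|_{\mathrm{M}_n(\SA)}
\le\|[v_{ij}]\|_{\mathrm{M}_n(\A)}.
\]
So the weak* limit of $v\mapsto u_\alpha v$ along a cofinal ultrafilter
extends to a completely contractive module map $\A(G)\to\SA(G)^{**}$. It
vanishes on $\I(H)$ by synthesis, and the induced map on $\A(H)$ is the
required $\iota$.
\end{proof}

\section{Lie Groups}

In this section $G$ is a Lie group, not necessarily connected, and
$\fh\subseteq\fg$ are the Lie algebras of $H$ and $G$. Let $\sA$ be the real
algebraic group of automorphisms of $\fg$ which preserve $\fh$, and let
$\sigma:\sA\to\GL(\fg/\fh)$ be the natural representation. For $h\in H$ we
write $\sigma(h)$ for $\sigma(\Ad h)$. This is the derivative at $o$ of the
action of $h$ on $X$.

\subsection{The isotropy representation}

\begin{theorem}\label{theo:lie}
A closed subgroup $H$ of a Lie group $G$ satisfies the conditions of Theorem
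\ref{theo:main} if and only if the closure of $\sigma(H)$ in $\GL(\fg/\fh)$ is
amenable.
\end{theorem}

For necessity we cannot simply linearise, since an almost invariant density
may vary on scales far finer than the non-linear terms of the action. Instead
we transfer the measures to an algebraic variety and use the tameness of
algebraic actions, in the manner of \cite[Ch.\ 3]{zimmer}.

Let $\fn$ be the normaliser of $\fh$ in $\fg$, and put $n=\dim\fn/\fh$ and
$k=\dim\sA+1$. Let $Y$ be the variety of tuples
$(\mathfrak{a};v_1,\dots,v_n)$, where $\mathfrak{a}$ is a subspace of $\fg$ of
dimension $\dim\fh$ and each $v_i\in\fg/\mathfrak{a}$. The group $\sA$ acts
algebraically on $Y^k$, and $H$ acts through $\Ad$.

\begin{lemma}\label{lem:variety}
Suppose $H$ is quasi-neutral, $F\subseteq H$ is finite and $\eps>0$. There is a
probability measure $\nu$ on $Y^k$ such that
$\sum_{h\in F}\|h\cdot\nu-\nu\|<\eps$ and, for $\nu$-almost every $y$, the
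stabiliser $\sA_y$ has virtually abelian image under $\sigma$.
\end{lemma}

\begin{proof}
For $x=gH$ put $\fh_x=\Ad(g)\fh$ and $\fn_x=\Ad(g)\fn$. The closed subgroup
$N=\{g:\Ad(g)\fh=\fh\}$ contains $H$, has Lie algebra $\fn$, and normalises the
identity component of $H$. Let $\pi:X\to G/N$ be the natural submersion. The
formula $\exp_x(Z+\fh_x)=\exp(Z)x$ gives a well defined map from $\fn_x/\fh_x$
into the fibre of $\pi$ through $x$, and
\[
g\exp_x(v)=\exp_{gx}(\Ad(g)v).
\]
The map $(x,v)\mapsto(x,\exp_xv)$ into the fibre product $X\times_{G/N}X$ is a
local diffeomorphism at $(o,0)$. So it has a local inverse
$(x,x')\mapsto(x,\log_xx')$. Choose a connected neighbourhood $U$ of $o$ so
small that, for $h\in F$ and $x,x'\in U$ in the same fibre, both $\log_xx'$ and
$\log_{hx}hx'$ are defined and
\[
\log_{hx}hx'=\Ad(h)\log_xx'.
\]

Let $p\in\Lp^1(X)$ be a probability measure with $p(U)=1$. Let $\hat p$ be the
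law of $(x_0,\dots,x_n)$, where these points have law $p$, lie in a common
fibre of $\pi$, and are conditionally independent given that fibre. The
assignment $p\mapsto\hat p$ is equivariant. It is also Lipschitz with constant
$2n+3$. To see this, apply on each fibre the inequality
\begin{align*}
\|t_1P_1^{\otimes(n+1)}-t_2P_2^{\otimes(n+1)}\|
&\le|t_1-t_2|+(n+1)t_2\|P_1-P_2\|\\
&\le(2n+3)\|t_1P_1-t_2P_2\|,
\end{align*}
which holds for probability measures $P_i$ and numbers $t_i\ge0$. Let
$\tilde p$ be the image of $\hat p$ in $Y$ under
\[
(x_0,\dots,x_n)\mapsto(\fh_{x_0};\log_{x_0}x_1,\dots,\log_{x_0}x_n),
\]
and put $\nu=\tilde p^{\otimes k}$. Then
$\|h\cdot\nu-\nu\|\le k(2n+3)\|h\cdot p-p\|$ for $h\in F$. So the first
assertion holds for a suitable $p$.

Since $p$ is absolutely continuous, so are almost all of its conditional
measures on the fibres. Hence the vectors $\log_{x_0}x_i$ almost surely form a
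basis of $\fn_{x_0}/\fh_{x_0}$. The stabiliser in $\sA$ of the corresponding
point of $Y$ then has Lie algebra $\fb_{x_0}$, where
\[
\fb_x=\{D\in\Lie(\sA):D\fn_x\subseteq\fh_x\}.
\]
Thus $\Lie(\sA_y)$ is the intersection of the spaces $\fb_x$ over $k$
independent points $x$ with law $p$.

Let $X_0$ be the component of $o$ in $X$, and put
$\fb=\bigcap_{x\in X_0}\fb_x$. If $D\notin\fb$, then
$\{x\in X_0:D\in\fb_x\}$ is a proper analytic subset of $X_0$, so it is null.
Hence each new point almost surely lowers the dimension of the intersection,
until $\fb$ is reached. As $k>\dim\sA$, we have $\Lie(\sA_y)=\fb$ almost
surely.

Let $D\in\fb$ and $Z\in\fg$. For every $t$, the map
$\Ad(\exp(-tZ))\,D\,\Ad(\exp tZ)$ preserves $\fh$. Differentiating at $t=0$
shows that $[D,\ad Z]=\ad(DZ)$ preserves $\fh$. So $D\fg\subseteq\fn$, and we
also have $D\fn\subseteq\fh$. Thus the product of any two elements of $\fb$
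acts as zero on $\fg/\fh$, and the identity component of $\sA_y$ has abelian
image under $\sigma$. Being real algebraic, $\sA_y$ has finitely many
components.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:lie}.}
Write $\mathsf{G}=\GL(\fg/\fh)$, and let $\mathsf{H}$ be the closure of
$\sigma(H)$ in $\mathsf{G}$.

($\Leftarrow$) Let $K\subseteq H$ be compact and $\eps>0$. Average a continuous
compactly supported probability density on $\fg/\fh$ against a compactly
supported Reiter function on $\mathsf{H}$. This gives another such density $f$
with $\|\sigma(h)\cdot f-f\|<\eps$ for $h\in K$. Take a chart about $o$ with
values in $\fg/\fh$, sending $o$ to $0$, whose derivative at $o$ is the
identity. In this chart, let $p_t$ be the image of $f$ under $v\mapsto tv$. As
$t\to0$, the maps $v\mapsto t^{-1}h(tv)$ converge to $\sigma(h)$ in
$\mathrm{C}^1$ on compact sets, uniformly for $h\in K$. Hence
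\[
\limsup_{t\to0}\,\sup_{h\in K}\|h\cdot p_t-p_t\|\le\eps,
\]
while the supports of the $p_t$ shrink to $o$.

($\Rightarrow$) Let $F\subseteq H$ be finite, let $\eps>0$, and take $\nu$ from
Lemma \ref{lem:variety}. The orbits of $\sA$ on $Y^k$ are locally closed, so
the orbit space is countably separated and each orbit is homeomorphic to
$\sA/\sA_y$ \cite[Theos.\ 3.1.3 and 2.1.14]{zimmer}. Disintegrate $\nu$ over
the orbit space. Since $H$ preserves each orbit,
$\sum_{h\in F}\|h\cdot\nu-\nu\|$ is the average of the same quantity over the
conditional measures. So this quantity is less than $\eps$ for a probability
measure on some orbit $\sA/\sA_y$ for which $M=\overline{\sigma(\sA_y)}$ is
amenable. Pushing forward, we get a probability measure $\nu'$ on
$\mathsf{G}/M$ with $\|\sigma(h)\cdot\nu'-\nu'\|<\eps$ for $h\in F$.

Let $s:\mathsf{G}/M\to\mathsf{G}$ be a Borel section, and put
\[
c(h,z)=s(\sigma(h)z)^{-1}\sigma(h)s(z)\in M.
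\]
There is a compact $M_0\subseteq M$ which contains $c(h,z)$ for all $h\in F$
and all $z$ outside a set of $\nu'$-measure less than $\eps$. Choose a
probability measure $\beta$ on $M$ with $\|c\cdot\beta-\beta\|<\eps$ for
$c\in M_0$, and put $\nu''=\int s(z)\cdot\beta\,d\nu'(z)$. For $h\in F$, the
measure
\[
\sigma(h)\cdot\nu''=\int s(\sigma(h)z)\,c(h,z)\cdot\beta\,d\nu'(z)
\]
is within $3\eps$ of $\int s(\sigma(h)z)\cdot\beta\,d\nu'(z)$. The latter is
within $\eps$ of $\nu''$.

A Borel section of $\mathsf{H}\backslash\mathsf{G}$ gives a Borel map
$\mathsf{G}\to\mathsf{H}$ which commutes with left translation by
$\mathsf{H}$. We push $\nu''$ forward by this map and take a weak* cluster
point as $F$ increases and $\eps\to0$. The result is a mean on the bounded
Borel functions on $\mathsf{H}$ which is invariant under the dense subgroup
$\sigma(H)$. On those functions whose left translates vary norm continuously,
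it is invariant under all of $\mathsf{H}$. Hence $\mathsf{H}$ is amenable.
\qed

\subsection{Simple groups}
The example $\mathrm{SL}(2,\mathbb{C})\subset\mathrm{SL}(3,\mathbb{C})$ of
\cite{ars} turns out to be typical.

\begin{corollary}
Let $G$ be a connected simple Lie group with finite centre, and let $H$ be a
proper closed subgroup. Then $H$ has a bounded approximate indicator, or
equivalently a completely bounded invariant projection, if and only if $H$ is
amenable.
\end{corollary}

\begin{proof}
Amenable subgroups are quasi-neutral. For the converse, put $\fh_{-1}=\fg$,
$\fh_0=\fh$ and
\[
\fh_{j+1}=\{Z\in\fh_j:[Z,\fg]\subseteq\fh_j\}.
\]
These subspaces are $\sA$-invariant, so $[\fh,\fh_j]\subseteq\fh_j$. They
decrease to a proper ideal of $\fg$, hence to $0$.

Let $\alpha\in\ker\sigma$, and suppose that $\alpha$ acts trivially on
$\fh_{j-1}/\fh_j$, as it does for $j=0$. For $Z\in\fh_j$ and $Z'\in\fg$ we have
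\[
[\alpha Z-Z,Z']=\bigl(\alpha[Z,Z']-[Z,Z']\bigr)+\alpha[Z,\alpha^{-1}Z'-Z']
\in\fh_j.
\]
So $\alpha$ acts trivially on $\fh_j/\fh_{j+1}$. By induction, $\ker\sigma$ is
unipotent, and hence amenable.

The group $\sigma(\sA)$ is closed, as $\sigma$ is algebraic. If $H$ is
quasi-neutral, Theorem \ref{theo:lie} therefore shows that
$\sigma^{-1}\bigl(\overline{\sigma(H)}\bigr)$ is an extension of amenable
groups. It contains $\Ad(H)$ as a closed subgroup, and $\Ad$ has finite
kernel. So $H$ is amenable.
\end{proof}

Complete boundedness was used only in Lemma \ref{lem:convolver}. We have not
been able to remove it, and so we ask: {\it must $H$ be quasi-neutral whenever
there is a bounded invariant projection of $\VN(G)$ onto $\VN_H(G)$?}

\end{document}
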